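\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Log-submodularity for zonoids: a direct proof]{On a log-submodularity inequality for zonoids:\\ a direct proof from the shadow of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Averkov, von Dichter and Soprunov established an inequality of log-submodularity type that bounds the volume of an $n$-dimensional zonoid in terms of one of its widths and the areas of $n-1$ planar projections. They reduce it to a polynomial inequality on the vertices of a hypercube, which is then derived from matrix identities and Hadamard's inequality. We give a short direct proof that needs neither the reduction to the hypercube nor a matrix inequality. It rests on the fact that a generic line meeting a simplex crosses exactly two facets, and on the expansion of one square. The proof yields a stronger statement: the logarithmic projection volumes of a zonoid satisfy the submodular inequality whenever one of the two index sets has at most two elements. It also produces a sum-of-squares certificate for the hypercube polynomial in every dimension.
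\end{abstract}

\maketitle

\section{Introduction}

\subsection{On the log-submodularity of projection volumes}

Submodularity of a function $f$ on the subsets of $[n]=\{1,\dots,n\}$ is the requirement that every two sets $I,J$ satisfy
\begin{equation}\label{eq:submod}
f(I\cup J)+f(I\cap J)\le f(I)+f(J).
\end{equation}
A full-dimensional convex body $A\subset\R^n$ gives rise to the function $f(I)=\log\vol(P_IA)$, with $f(\emptyset)=0$, where $P_I:\R^n\to\R^I$ is the coordinate projection. The inequalities of Loomis and Whitney~\cite{LW} and of Bollob\'as and Thomason~\cite{BT} show that this function obeys some consequences of~\eqref{eq:submod}, although \eqref{eq:submod} itself already fails for a square pyramid.

Fradelizi, Madiman, Meyer and Zvavitch~\cite{FMMZ} conjectured \eqref{eq:submod} for zonoids and proved it for $n=3$. A second proof of that case is due to Averkov and Soprunov~\cite{AS}. For $n\ge4$, counterexamples were found by Skorupinski~\cite{Sko} and by Fradelizi, Hubard, Manui, Ndiaye, Wang and Zvavitch~\cite{FHMNWZ}. Averkov, von Dichter and Soprunov showed that a different extension of the three-dimensional result does hold in all dimensions.

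\begin{thm}[\cite{ADS}]\label{thm:main}
For $n\ge3$, every zonoid $A\subset\R^n$ satisfies
\begin{equation}\label{eq:main}
\vol(A)\,\vol(P_{\{n\}}A)^{n-2}\le\prod_{\ell=1}^{n-1}\vol(P_{\{\ell,n\}}A).
\end{equation}
\end{thm}

Our aim is a simpler proof of this theorem. We split off the factors of the right-hand side one at a time, by means of the following inequality, which appears to be new for $n\ge4$.

\begin{thm}\label{thm:step}
For $n\ge3$, every zonoid $A\subset\R^n$ satisfies
\begin{equation}\label{eq:step}
\vol(A)\,\vol(P_{\{n\}}A)\le\vol(P_{\{1,n\}}A)\,\vol(P_{\{2,\dots,n\}}A).
\end{equation}
\end{thm}

The two theorems coincide for $n=3$. Since $P_{\{2,\dots,n\}}A$ is again a zonoid, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:step} by induction on $n$. The cube $[0,1]^n$ gives equality in both.

This paper contributes three things.
\begin{enumerate}[(i)]
\item We prove Theorem~\ref{thm:step}, and with it Theorem~\ref{thm:main}, in Sections~\ref{sec:reduction} and~\ref{sec:proof}. The only results quoted are the volume formula for zonotopes and the continuity of volume.

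\item It follows that \eqref{eq:submod} holds for full-dimensional zonoids whenever $|J|\le2$. Indeed, nested sets give equality, disjoint sets are covered by $P_{I\cup J}A\subset P_IA\times P_JA$, and the remaining case is \eqref{eq:step} for $P_{I\cup J}A$, after relabeling the coordinates. The bound $2$ is best possible, as the counterexamples in $\R^4$ have $|I|=|J|=3$.

\item Keeping track of the terms discarded in the proof, we obtain a sum-of-squares certificate for the Hypercube inequality of~\cite{ADS} in every dimension $d$. Such a certificate is given in~\cite{ADS} for $d=3$, and the general case is posed there as a problem. See Section~\ref{sec:sos}, which is not needed for (i).
\end{enumerate}

\subsection{Comparison of the proofs}

The only earlier proof of Theorem~\ref{thm:main} for all $n$ that we know has two stages. The first, in \cite[Section~4]{ADS}, moves the generators of a zonotope to the rays through $\{0,1\}^{n-1}\times\{1\}$. It uses a lemma on multi-convex functions over polyhedral subdivisions and the face structure of the braid arrangement. The second, in \cite[Section~7]{ADS}, bounds each integer determinant by its square and applies the Cauchy--Binet formula, a Schur complement and Hadamard's inequality. As reported in~\cite{ADS}, the second stage was found by language models; it was communicated by D.~Melyushchenkov and, with a Lean verification, by W.~Zhang and H.~Ma.

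We use none of these tools, and the generators stay where they are. After the initial normalization, which we share with~\cite{ADS}, the proof has just two estimates: one triangle inequality and the nonnegativity of one square. The origins of its ingredients are listed in Remark~\ref{rem:credit}.

\section{Definitions and notations}

A \emph{zonotope} is a finite Minkowski sum of segments, and \emph{zonoids} are the Hausdorff limits of zonotopes. For a compact convex set $C\subset\R^k$ we write $\vol(C)$ for its $k$-dimensional volume, which is continuous in the Hausdorff metric \cite[Section~1.8]{Sch}, and $\Vol(C)=k!\vol(C)$ for its normalized volume. For $k+1$ points of $\R^k$, not necessarily distinct, we abbreviate
\[
\Vol(v_1,\dots,v_{k+1})=\Vol(\conv\{v_1,\dots,v_{k+1}\})
=\left|\det\begin{pmatrix}v_1&\cdots&v_{k+1}\\1&\cdots&1\end{pmatrix}\right|.
\]
The volume formula for zonotopes \cite[Section~5.3]{Sch} states that for $a_1,\dots,a_m\in\R^n$,
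\begin{equation}\label{eq:zonotope}
\vol\Big(\sum_{k=1}^m[0,a_k]\Big)=\frac1{n!}\sum_{k_1,\dots,k_n=1}^m|\det(a_{k_1},\dots,a_{k_n})|.
\end{equation}
The symbols $\Prob$, $\Exp$ and $\one$ stand for probability, expectation and indicator. Our random vectors take finitely many values, so every expectation is a finite sum.

\section{Reduction to an inequality for random simplices}\label{sec:reduction}

Both sides of \eqref{eq:step} are continuous, translation invariant and homogeneous of degree $n+1$ in $A$. By continuity, it is enough to treat zonotopes with no generating segment parallel to the last coordinate hyperplane. After a translation and a dilation, such a zonotope has the form
\begin{equation}\label{eq:lift}
A=\sum_{k=1}^m x_k\,[0,(v_k,1)],\qquad v_k\in\R^{n-1},\quad x_k\ge0,\quad\sum_{k=1}^m x_k=1.
\end{equation}
Then $\vol(P_{\{n\}}A)=1$. Draw $X_1,\dots,X_n$ independently from the list $v_1,\dots,v_m$ with probabilities $x_1,\dots,x_m$, and write $X_i=(Y_i,Z_i)\in\R\times\R^{n-2}$. Formula \eqref{eq:zonotope}, applied to $A$ and to its projections, gives
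\begin{equation}\label{eq:dictionary}
\begin{aligned}
n!\,\vol(A)&=\Exp\Vol(X_1,\dots,X_n),\\
2\,\vol(P_{\{1,n\}}A)&=\Exp|Y_1-Y_2|,\\
(n-1)!\,\vol(P_{\{2,\dots,n\}}A)&=\Exp\Vol(Z_2,\dots,Z_n).
\end{aligned}
\end{equation}
Hence Theorem~\ref{thm:step} amounts to
\begin{equation}\label{eq:random}
\Exp\Vol(X_1,\dots,X_n)\le\frac n2\;\Exp|Y_1-Y_2|\;\Exp\Vol(Z_2,\dots,Z_n).
\end{equation}

\section{Proof of the inequality for random simplices}\label{sec:proof}

Think of the first coordinate as the height. A generic vertical line that meets a simplex enters through one facet and leaves through another, so the shadows of the facets cover the shadow of the simplex exactly twice. We use their overlaps as weights on the edges of the simplex; see Figure~\ref{fig:shadow}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={font=\footnotesize}]
\draw (0,0)--(3,0)--(3.3,2.2)--(0.3,2.4)--cycle;
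\draw (0,0)--(3.3,2.2);
\draw[dashed] (3,0)--(0.3,2.4);
\node[below left] at (0,0) {$z_1$};
\node[below right] at (3,0) {$z_2$};
\node[above right] at (3.3,2.2) {$z_3$};
\node[above left] at (0.3,2.4) {$z_4$};
\node at (1.6,0.4) {$w_{34}$};
\node at (2.65,1.1) {$w_{14}$};
\node at (1.75,1.9) {$w_{12}$};
\node at (0.7,1.2) {$w_{23}$};
\begin{scope}[xshift=5.5cm]
\draw (0,0)--(3.6,0)--(1.8,2.6)--cycle;
\draw (0,0)--(1.8,0.95)--(3.6,0);
\draw (1.8,0.95)--(1.8,2.6);
\node[below left] at (0,0) {$z_1$};
\node[below right] at (3.6,0) {$z_2$};
\node[above] at (1.8,2.6) {$z_3$};
\node at (1.8,0.7) {$z_4$};
\node at (1.8,0.25) {$w_{34}$};
\node at (2.3,1.2) {$w_{14}$};
\node at (1.3,1.2) {$w_{24}$};
\end{scope}
\end{tikzpicture}
\caption{The two generic shadows of a tetrahedron ($n=4$). Each nonzero weight is the normalized area of the marked triangle.}
\label{fig:shadow}
\end{figure}

\begin{lemma}\label{lem:shadow}
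Let $n\ge3$ and $(y_1,z_1),\dots,(y_n,z_n)\in\R\times\R^{n-2}$. Put $\Delta_i=\conv\{z_k:k\ne i\}$ and $w_{ij}=\Vol(\Delta_i\cap\Delta_j)$ for $i\neq j$. Then
\begin{align}
\sum_{j:\,j\ne i}w_{ij}&=\Vol(\Delta_i)\quad\text{for every }i,\label{eq:degree}\\
\Vol\big((y_1,z_1),\dots,(y_n,z_n)\big)&\le\sum_{i<j}w_{ij}\,|y_i-y_j|.\label{eq:edges}
\end{align}
\end{lemma}

\begin{proof}
Expanding the determinant along its first row, we write the left-hand side of \eqref{eq:edges} as $|\sum_i\lambda_iy_i|$, with cofactors $\lambda_i=\pm\Vol(\Delta_i)$. If $\lambda=0$, all volumes in the statement vanish. Otherwise $\lambda$ spans the space of linear relations among the vectors $(z_i,1)$.

Let $t\in\conv\{z_1,\dots,z_n\}$ avoid the affine hulls of all choices of $n-2$ of the points; this excludes a null set. In particular, $t$ lies in no $\Delta_k$ with $\lambda_k=0$. The vectors $\mu\in\R_+^n$ with $\sum_k\mu_k(z_k,1)=(t,1)$ form a segment parallel to $\lambda$, and none of them has two zero coordinates. At one end of this segment a coordinate $\mu_i$ with $\lambda_i>0$ vanishes, and at the other end a coordinate $\mu_j$ with $\lambda_j<0$ vanishes. In between, no coordinate $\mu_k$ with $\lambda_k\ne0$ can vanish. So $t$ lies in $\Delta_i$, in $\Delta_j$, and in no other $\Delta_k$.

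This proves \eqref{eq:degree} and shows that $w_{ij}=0$ unless $\lambda_i\lambda_j<0$. Therefore
\[
\sum_i\lambda_iy_i=\sum_{i,j:\ \lambda_i>0>\lambda_j}w_{ij}\,(y_i-y_j),
\]
and the triangle inequality gives \eqref{eq:edges}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
We verify \eqref{eq:random}. Let $\Delta_i$ and $w_{ij}$ be as in Lemma~\ref{lem:shadow} for the random points $X_1,\dots,X_n$. For $s\in\R$ put
\[
U_i=U_i(s)=\one[Y_i>s]-\Prob(Y_i>s).
\]
For each $s$ these variables are independent, identically distributed and centered, and
\begin{equation}\label{eq:levels}
|Y_i-Y_j|=\int_\R(U_i-U_j)^2\,ds.
\end{equation}
Fix $s$. Expanding the square and using \eqref{eq:degree}, we get
\[
\sum_{i<j}w_{ij}(U_i-U_j)^2=\sum_iU_i^2\Vol(\Delta_i)-\sum_{i\ne j}w_{ij}U_iU_j.
\]
The set $\Delta_i$ does not involve $X_i$, so it is independent of $U_i$. By symmetry,
\begin{equation}\label{eq:expand}
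\Exp\sum_{i<j}w_{ij}(U_i-U_j)^2=n\,\Exp(U_1^2)\,\Exp\Vol(\Delta_1)-n(n-1)\,\Exp(w_{12}U_1U_2).
\end{equation}
The last expectation is nonnegative. To see this, write
\[
w_{12}U_1U_2=(n-2)!\int_{\R^{n-2}}\big(U_1\one[t\in\Delta_2]\big)\big(U_2\one[t\in\Delta_1]\big)\,dt.
\]
Once $t$ and $X_3,\dots,X_n$ are fixed, the two factors are one and the same function, evaluated at $X_1$ and at $X_2$. They are thus independent with equal means, and
\begin{equation}\label{eq:square}
\Exp(w_{12}U_1U_2)=(n-2)!\;\Exp\int_{\R^{n-2}}\Big(\Exp\big(U_1\one[t\in\Delta_2]\,\big|\,X_3,\dots,X_n\big)\Big)^2dt\ \ge0.
\end{equation}
Since $\Exp(U_1^2)=\frac12\Exp\big((U_1-U_2)^2\big)$, we conclude from \eqref{eq:expand} that
\[
\Exp\sum_{i<j}w_{ij}(U_i-U_j)^2\le\frac n2\;\Exp\big((U_1-U_2)^2\big)\;\Exp\Vol(\Delta_1).
\]
Now integrate over $s$. By \eqref{eq:edges} and \eqref{eq:levels},
\[
\Exp\Vol(X_1,\dots,X_n)\le\Exp\sum_{i<j}w_{ij}|Y_i-Y_j|\le\frac n2\;\Exp|Y_1-Y_2|\;\Exp\Vol(\Delta_1).
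\]
This is \eqref{eq:random}. Theorems~\ref{thm:step} and~\ref{thm:main} are proved.
\end{proof}

\begin{rem}\label{rem:credit}
Taken separately, the ingredients are known. The normalization \eqref{eq:lift} is the one in \cite[Section~4.1]{ADS}. It presents $A$ as a lift zonoid in the sense of Koshevoy and Mosler~\cite{KM}, and \eqref{eq:dictionary} is an instance of Vitale's formula~\cite{V}. The double covering in Lemma~\ref{lem:shadow} is the classical pair of triangulations of $k+2$ points in $\R^k$, see~\cite{La}. Identity \eqref{eq:levels} is the usual way to see that $|y-y'|$ is a squared Hilbert space distance, a fact going back at least to Schoenberg~\cite{Scho}. It takes over the role of the passage to two-valued rows in \cite{AS,ADS}, and variances of $0/1$ variables also appear in \cite[Section~7]{ADS}. Analyzing the cross terms of a square by conditioning on a common face is familiar from Garland's method~\cite{Ga}.
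\end{rem}

\section{A certificate for the Hypercube inequality for an arbitrary \texorpdfstring{$d$}{d}}\label{sec:sos}

Let $d=n-1$ and take one variable $x_v$ for each $v\in\{0,1\}^d$. Put
\[
\sigma=\sum_vx_v,\qquad V_d(x)=\sum_{S\in\binom{\{0,1\}^d}{d+1}}\Vol(\conv S)\prod_{v\in S}x_v.
\]
The \emph{hypercube polynomial} of \cite{ADS} is
\[
H_d(x)=\prod_{\ell=1}^d\Big(\sum_{v_\ell=0}x_v\Big)\Big(\sum_{v_\ell=1}x_v\Big)-\sigma^{d-1}V_d(x),
\]
and the \emph{Hypercube inequality} says that $H_d(x)\ge0$ for $x\ge0$. By \eqref{eq:zonotope}, it is the special case $A=\sum_vx_v[0,(v,1)]$ of Theorem~\ref{thm:main}. In this case our proof becomes a polynomial identity.

\begin{cor}
For every $d\ge2$, the polynomial $H_d$ is a nonnegative linear combination of products of a monomial and the square of a form of degree at most two. In particular, the substitution $x_v=\xi_v^2$ turns $H_d$ into a sum of squares.
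\end{cor}

\begin{proof}
Direct expansion gives $H_2=(x_{00}x_{11}-x_{01}x_{10})^2$, as observed in~\cite{AS}. Let $d\ge3$. With $z$ ranging over $\{0,1\}^{d-1}$, put
\[
p=\sum_zx_{(1,z)},\qquad q=\sum_zx_{(0,z)},\qquad x'_z=x_{(0,z)}+x_{(1,z)}.
\]
For an $n$-tuple of vertices of the cube, let $\delta\ge0$ be the right-hand side of \eqref{eq:edges} minus its left-hand side. Define forms of degrees $d+1$ and $d+3$ by
\begin{align*}
N(x)&=\frac1{n!}\sum_{u_1,\dots,u_n\in\{0,1\}^d}\delta(u_1,\dots,u_n)\,x_{u_1}\cdots x_{u_n},\\
Q(x)&=\sum_{z_3,\dots,z_n}x'_{z_3}\cdots x'_{z_n}\int_{\R^{d-1}}\Big(\sum_{z:\ t\in\conv\{z,z_3,\dots,z_n\}}\big(qx_{(1,z)}-px_{(0,z)}\big)\Big)^2dt.
\end{align*}
As $t$ varies, the inner sum runs through finitely many quadratic forms, and it vanishes for $t\notin[0,1]^{d-1}$. So both $N$ and $Q$ are combinations of the required kind.

Suppose that $x\ge0$ and $\sigma=1$, and let $\Prob(X_i=v)=x_v$. For $s=0$ we have $U_i=Y_i-p$, so $\Exp(U_1^2)=pq$ and $(U_i-U_j)^2=|Y_i-Y_j|$. Dividing \eqref{eq:expand} by $n!$ and using \eqref{eq:dictionary} and \eqref{eq:square}, we obtain
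\[
V_d(x)+N(x)=pq\,V_{d-1}(x')-Q(x).
\]
By the definition of $H_d$, this says that
\[
H_d(x)=pq\,H_{d-1}(x')+\sigma^{d-1}N(x)+\sigma^{d-3}Q(x)
\]
for $x\ge0$ with $\sigma=1$. Both sides are forms of degree $2d$, so they agree identically. The claim follows by induction on $d$.
\end{proof}

\begin{rem}
The opposite implication, from the Hypercube inequality to Theorem~\ref{thm:main}, is the content of \cite[Section~4]{ADS}. We have not needed it, but level sets shorten it too. Translate the points $v_k$ of \eqref{eq:lift} into $\R^d_+$, which changes no volume in \eqref{eq:main}. For $s\in\R_+^d$, let $B_i(s)\in\{0,1\}^d$ have the coordinates $\one[X_{i\ell}>s_\ell]$. Multilinearity of the determinant in its rows, followed by the Hypercube inequality, gives
\begin{align*}
\vol(A)&\le\frac1{n!}\int_{\R_+^d}\Exp\Vol\big(B_1(s),\dots,B_n(s)\big)\,ds\\
&\le\prod_{\ell=1}^d\int_0^\infty\Prob(X_{1\ell}>s_\ell)\,\Prob(X_{1\ell}\le s_\ell)\,ds_\ell
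=\prod_{\ell=1}^d\tfrac12\,\Exp|X_{1\ell}-X_{2\ell}|,
\end{align*}
which is \eqref{eq:main}. Together with \cite[Section~7]{ADS}, this is a compact form of the original proof. Unlike Section~\ref{sec:proof}, it depends on the Cauchy--Binet formula and Hadamard's inequality, and its conclusion is only the weaker Theorem~\ref{thm:main}.
\end{rem}

\begin{thebibliography}{FHMNWZ}

\bibitem[ADS]{ADS} Averkov, G., von Dichter, K., and Soprunov, I. (2026). On the log-submodularity for zonoids: from mixed volume inequalities to the hypercube. arXiv:2608.14909.

\bibitem[AS]{AS} Averkov, G. and Soprunov, I. (2025). An algebraic-combinatorial proof of a B\'ezout-type inequality for mixed volumes of three-dimensional zonoids. Discrete Comput. Geom., doi:10.1007/s00454-025-00745-2.

\bibitem[BT]{BT} Bollob\'as, B. and Thomason, A. (1995). Projections of bodies and hereditary properties of hypergraphs. Bull. London Math. Soc. 27, 417--424.

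\bibitem[FHMNWZ]{FHMNWZ} Fradelizi, M., Hubard, A., Manui, A., Ndiaye, C. S., Wang, S., and Zvavitch, A. (2026). Volume and projection inequalities I: Zonoids and Courtade's conjecture. arXiv:2608.12681.

\bibitem[FMMZ]{FMMZ} Fradelizi, M., Madiman, M., Meyer, M., and Zvavitch, A. (2024). On the volume of the Minkowski sum of zonoids. J. Funct. Anal. 286(3), Paper No. 110247.

\bibitem[Ga]{Ga} Garland, H. (1973). $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups. Ann. of Math. (2) 97, 375--423.

\bibitem[KM]{KM} Koshevoy, G. A. and Mosler, K. (1997). Multivariate Gini indices. J. Multivariate Anal. 60, 252--276.

\bibitem[La]{La} Lawson, C. L. (1986). Properties of $n$-dimensional triangulations. Comput. Aided Geom. Design 3, 231--246.

\bibitem[LW]{LW} Loomis, L. H. and Whitney, H. (1949). An inequality related to the isoperimetric inequality. Bull. Amer. Math. Soc. 55, 961--962.

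\bibitem[Sch]{Sch} Schneider, R. (2014). Convex Bodies: The Brunn--Minkowski Theory. 2nd edn. Cambridge University Press, Cambridge.

\bibitem[Scho]{Scho} Schoenberg, I. J. (1938). Metric spaces and positive definite functions. Trans. Amer. Math. Soc. 44, 522--536.

\bibitem[Sko]{Sko} Skorupinski, R. (2026). Zonoid volumes are not log-submodular. arXiv:2608.07702.

\bibitem[V]{V} Vitale, R. A. (1991). Expected absolute random determinants and zonoids. Ann. Appl. Probab. 1(2), 293--300.

\end{thebibliography}
\end{document}
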